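\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}{Definition}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Eigenvalue sets of spectra]{Eigenvalue sets of the spectra of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(q,D,L)$ be a one-dimensional Hadamard triple with $2\leq m:=\#D<q$.
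For a spectrum $\Lambda$ of the self-similar measure $\mu_{q,D}$, let
$\cE(\Lambda)$ be the set of real $t$ for which $t\Lambda$ is again a spectrum.
We determine all the sets $\cE(\Lambda)$ when $m$ is a prime power, and for
general $m$ under a condition on the rational zeros of the mask. They are
exactly the symmetric sets that contain $1$ and consist of rational numbers with
bounded denominators whose numerators and denominators are coprime to $m$.
Each occurs with any prescribed intermediate Beurling dimension and upper density.
Two results hold for every such triple. All spectra lie in translates of one
rational lattice, and completeness can be prescribed independently at each pair
$\pm t$ of Hadamard multipliers. The proofs attach a finite weighted model to an
arbitrary spectrum, remove from it the odd primes not dividing $m$, and separate
different multipliers by comparing their Fourier coefficients.
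\end{abstract}
\maketitle

\section{Introduction}
Up to translation, an interval has only one orthonormal basis of exponentials,
and no dilation other than $\pm1$ turns its frequencies into those of another.
Fuglede \cite{Fug74} conjectured that a set of finite positive measure has such a
basis precisely when it tiles by translations. Counterexamples began with Tao
\cite{Tao04} and now reach the plane \cite{Zh26}. On the line the problem is tied
to finite cyclic groups, where the conjecture was recently proved for square-free
orders \cite{TZ26} and for orders with two prime factors \cite{FK26,SW26}.

A Borel probability measure $\mu$ on $\R$ is \emph{spectral} if the functions
$e_\lambda(x)=e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, form an orthonormal basis of
$L^2(\mu)$ for some set $\Lambda$, called a \emph{spectrum}. Jorgensen and Pedersen
\cite{JP98} discovered that the quarter Cantor measure is spectral. In contrast
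with an interval, it has uncountably many inequivalent spectra \cite{DHS09}, and
a dilate of a spectrum can be a spectrum with different convergence properties
\cite{DHS14}.

We work with the measures
\[
 \mu_{q,D}=\delta_{q^{-1}D}*\delta_{q^{-2}D}*\cdots,
\]
where $q\geq2$ is an integer, $D\subset\Z$ is finite, and $\delta_F$ is the uniform
probability measure on $F$.

\begin{de}\label{de1.1}
Let $D,L\subset\Z$ both have $m$ elements. We call $(q,D,L)$ a \emph{Hadamard
triple} if the matrix $m^{-1/2}(e^{2\pi idl/q})_{d\in D,\,l\in L}$ is unitary.
\end{de}

Hadamard triples generate spectral measures \cite{LW02,DHL19}. Throughout,
$(q,D,L)$ is a Hadamard triple, $\mu=\mu_{q,D}$, and
\[
 2\leq m<q,\qquad r_0=\frac{\log m}{\log q},\qquad
 0\in D\cap L,\qquad \gcd D=1.
\]
The last two conditions are normalizations: we may translate $D$ and $L$ and then
pass to $(q,D/g,gL)$ with $g=\gcd D$. This multiplies all spectra by $g$.

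The \emph{eigenvalue set} of a spectrum $\Lambda$ is
\[
 \cE(\Lambda)=\{t\in\R:\ t\Lambda\text{ is a spectrum of }\mu\}.
\]
The spectral eigenvalue problem has two forms. The first asks for $\cE(\Lambda)$
for a given $\Lambda$; see \cite{LW02,DH16,Dai16}. The second asks for the union
of all the $\cE(\Lambda)$, whose elements are the \emph{spectral eigenvalues} of
$\mu$. It has been solved for Bernoulli convolutions \cite{FHW18} and for some other
families with explicit Fourier zeros; see \cite{HTW19}. Most recently, Yang and
Wang \cite{YW26} solved it for four digits, and found all the sets of multipliers
that have a common spectrum in that case.

For general triples, the known results produce common spectra. Work of Deng, Fu
and Kang, of Kong, Li and Wang, and of Lu (see the accounts in \cite{Lu26a,YW26})
led to spectra that serve for every element of
\[
 \cT=\{t\in\Z:\ (q,D,tL)\text{ is a Hadamard triple}\}.
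\]
To state the latest version, let $M_\Lambda(h)$ be the largest number of points of
$\Lambda$ in an open interval of radius $h$, and put
\[
 D_s^+(\Lambda)=\limsup_{h\to\infty}\frac{M_\Lambda(h)}{h^s},\qquad
 \dim_{\mathrm{Be}}\Lambda=\inf\{s>0:D_s^+(\Lambda)=0\}.
\]

\begin{thmA}[Lu {\cite[Theorem 1.1]{Lu26a}}]
For $0<s<r_0$ and $\zeta\in[0,+\infty]$, there are continuum many sets
$\Lambda\subset\Z$ containing $0$ such that $t\Lambda$ is a spectrum for all
$t\in\cT$, $\dim_{\mathrm{Be}}\Lambda=s$ and $D_s^+(\Lambda)=\zeta$.
\end{thmA}

This shows that $\cE(\Lambda)$ can be large. It does not say whether there are other
eigenvalues, a point raised in \cite{YW26}, or whether completeness for some
multipliers forces it for others. Both matters are part of the following question.

\begin{question}\label{qu1}
Which subsets of $\R$ have the form $\cE(\Lambda)$ for a spectrum $\Lambda$ of $\mu$?
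\end{question}

Let $\cU=\{t\in\Z:\gcd(t,m)=1\}$, and let
$m_D(\xi)=m^{-1}\sum_{d\in D}e^{-2\pi id\xi}$ be the mask. For a prime $p\mid m$, let
$p^{k_p}$ be the highest power of $p$ dividing the denominator of a rational zero
of $m_D$, and put
\[
 W=\prod_{p\mid m}p^{k_p}.
\]
Our main result answers Question \ref{qu1} for two classes of digit sets.

\begin{thm}\label{thm1.1}
Suppose that
\[
 \textup{(a) $m$ is a prime power,}\qquad\text{or}\qquad\textup{(b) $W$ divides $m$.}
\]
A set $S\subset\R$ is the eigenvalue set of a spectrum of $\mu$ if and only if
\begin{equation}\label{eq:main}
 1\in S=-S\qquad\text{and}\qquad S\subset T^{-1}\cU\ \text{ for some }T\in\cU.
\end{equation}
In that case, for every $0<s<r_0$ and $\zeta\in[0,+\infty]$, there are continuum many
spectra with $\cE(\Lambda)=S$, $\dim_{\mathrm{Be}}\Lambda=s$ and $D_s^+(\Lambda)=\zeta$.
\end{thm}

In particular, the spectral eigenvalues are exactly the quotients $u/v$ with
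$u,v\in\cU$. In case (a), nothing is assumed about the zeros of the mask. Case (b)
allows any $m$. It includes consecutive digits and, more generally, the complete
residue systems modulo $m$ whose masks have no rational zeros outside $m^{-1}\Z$.
To our knowledge, the description \eqref{eq:main} is new even for the quarter Cantor
measure. For example, that measure has a spectrum whose positive eigenvalues are
precisely $1$ and the odd primes.

The next two theorems need neither (a) nor (b).

\begin{thm}\label{thm1.2}
There is an integer $M\geq1$, depending only on $D$, such that every spectrum of $\mu$
containing $0$ lies in $M^{-1}\Z$. Consequently, every eigenvalue set consists of
rational numbers with bounded denominators.
\end{thm}

\begin{thm}\label{thm1.3}
Let $\varnothing\ne S=-S\subset\cT$, $0<s<r_0$ and $\zeta\in[0,+\infty]$. There are
continuum many sets $\Lambda$ with $L\subset\Lambda\subset\Z$,
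$\dim_{\mathrm{Be}}\Lambda=s$ and $D_s^+(\Lambda)=\zeta$ such that, for every $t\in\cT$,
the set $t\Lambda$ is orthogonal, and it is a spectrum if and only if $t\in S$.
\end{thm}

Theorem \ref{thm1.2} is the analogue for these singular measures of the rationality
of finite spectra, due to Fu and Song \cite{FS26}; see also \cite{LS26}. Previously,
a spectrum was known to meet only finitely many cosets of $\Q$
\cite[Lemma 3.1]{Lu26b}. In Theorem \ref{thm1.3}, the dimension and density are
imported from Theorem A, and the new assertion is the exact control of $S$.

The hypothesis $m<q$ is needed, as Lebesgue measure on $[0,1]$ shows. We have not
been able to remove the alternative (a) or (b) from Theorem \ref{thm1.1}.
Remark \ref{re:last} explains the obstacle.

The proof has three parts. We first show that an arbitrary spectrum has a finite
model, a tight frame with weights in $\Z[1/m]$. Galois conjugation of this model
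gives rationality. Next, an idempotent that vanishes modulo a prime must vanish,
and this removes from the model every odd prime not dividing $m$. It follows that
the least $p$-adic valuation of a spectrum containing $0$, for $p\mid m$, does not
depend on the spectrum. Finally, we find integers at which one dilate of
$\widehat\mu$ dominates finitely many others, and use them to keep chosen dilates
complete while the rest lose mass.

Section \ref{sect2} collects the tools. Section \ref{sect3} constructs the finite
model and proves Theorem \ref{thm1.2}. Section \ref{sect4} contains the arithmetic.
Section \ref{sect5} proves Theorems \ref{thm1.3} and \ref{thm1.1}.

\section{Preliminaries}\label{sect2}
Write $e(x)=e^{2\pi ix}$, $\widehat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$ and
$\mu_n=\delta_{q^{-1}D}*\cdots*\delta_{q^{-n}D}$. Then $\widehat{\mu_n}$ has period $q^n$, and
\begin{equation}\label{eq:prod}
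 \widehat\mu(\xi)=\prod_{j\geq1}m_D(q^{-j}\xi)=\widehat{\mu_n}(\xi)\,\widehat\mu(q^{-n}\xi).
\end{equation}
The product vanishes only if one of its factors does. For $t\in\Z$, put
$\phi_t(x)=|\widehat\mu(tx)|^2$. For $k\in\Z$, formula \eqref{eq:prod} gives
\begin{equation}\label{eq:mult}
 \phi_t(x+q^rk)=|\widehat{\mu_r}(tx)|^2\phi_t(q^{-r}x+k)\longrightarrow\phi_t(x)\phi_t(k)
 \qquad(r\to\infty),
\end{equation}
uniformly for $x$ in compact sets.

We use the standard completeness criterion in the following form.

\begin{lem}[\cite{JP98}]\label{lem:JP}
If $\Lambda$ is orthogonal for $\mu$, then
$\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2$ is continuous in $\xi$ and at most $1$.
It equals $1$ everywhere if $\Lambda$ is a spectrum, and $\Lambda$ is a spectrum if it
equals $1$ on an interval.
\end{lem}

Indeed, the sum is the squared norm of the projection of $e_{-\xi}$ onto the closed
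span of $\{e_\lambda\}$. The exponentials with frequencies in an interval are total,
because $\mu$ has compact support.

The digits of a Hadamard triple are distinct modulo $q$, so the next result applies.

\begin{lem}[\cite{DHL19}]\label{lem:overlap}
Let $J$ be the support of $\mu$. For distinct $d,d'\in D$, the sets $q^{-1}(J+d)$ and
$q^{-1}(J+d')$ meet in a $\mu$-null set.
\end{lem}

Hence the digits of $x=\sum_jd_jq^{-j}$ are determined almost everywhere, and
\[
 L^2(\mu)=\cH_n\otimes\cH^n,\qquad e_\lambda=e_{\lambda,n}\otimes e_\lambda^n,
\]
where $\cH_n$ and $\cH^n$ are the $L^2$ spaces of the first $n$ digits and of the
remaining digits. We regard $\cH_n$ as the space of functions on the $m^n$-point set
$D_n=D+qD+\cdots+q^{n-1}D$. Then $e_{\lambda,n}(a)=e(a\lambda/q^n)$ is a unit vector that
depends only on $\lambda$ modulo $q^n\Z$, and
$\langle e_{\lambda,n},e_{\lambda',n}\rangle=\widehat{\mu_n}(\lambda'-\lambda)$.

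The \emph{order} of a rational number means its order in $\Q/\Z$. The irreducibility
of cyclotomic polynomials gives the following fact.

\begin{lem}\label{lem:galois}
Let $A\subset\Z$ be finite, and let $x,x'\in\Q$ have the same order. Then
$\sum_{a\in A}e(ax)=0$ if and only if $\sum_{a\in A}e(ax')=0$.
\end{lem}

Fix one set $\Lambda_*$ given by Theorem A. Thus $0\in\Lambda_*\subset\Z$ and
\begin{equation}\label{eq:star}
 \sum_{\lambda\in\Lambda_*}\phi_t(x+\lambda)=1\qquad(t\in\cT,\ x\in\R).
\end{equation}

\begin{lem}\label{lem:tail}
For each $t\in\cT$ there are $\epsilon_t,\delta_t>0$ such that every $x\in\R$ admits
$\eta\in\Z$ with $\phi_t(x+\eta+y)\geq\epsilon_t$ for all $|y|\leq\delta_t$.
\end{lem}
\begin{proof}
The function $\sup_{\eta\in\Z}\phi_t(x+\eta)$ is periodic and lower semicontinuous, and
it is positive by \eqref{eq:star}. It therefore has a positive minimum. The claim
follows because $\phi_t$ is uniformly continuous.
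\end{proof}

\section{Finite models and rationality}\label{sect3}
This section replaces an arbitrary spectrum by a finite object. Orthogonality
survives only in part, but the weights of the object are arithmetically controlled.

\begin{de}\label{de:pair}
Let $A\subset\Z$ be finite and let $K$ be a finite subgroup of $\R/\Z$. Let $B$ be a
finite family in $\R/\Z$ containing $0$, with repetitions allowed and with positive
weights $\nu_b\in\Z[1/m]$. We call $(A,B,\nu)$ a \emph{weighted pair modulo $K$} if
\begin{align}
 \sum_{b\in B}\nu_b\,e\bigl(b(a-a')\bigr)&=\delta_{a,a'}&&(a,a'\in A),\label{eq:F1}\\
 \sum_{a\in A}e\bigl(a(b-b')\bigr)&=0&&(b,b'\in B,\ b-b'\notin K).\label{eq:F2}
\end{align}
\end{de}

For example, $(D,q^{-1}L)$ with all weights $1/m$ is a weighted pair modulo $\{0\}$.

We will use the following observation twice. Suppose a spectrum is partitioned into
finitely many sets $\Gamma$ for which the spaces
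$V_\Gamma=\operatorname{span}\{e_{\lambda,n}:\lambda\in\Gamma\}$ are mutually orthogonal. The
closed span $\cH_\Gamma$ of $\{e_\lambda:\lambda\in\Gamma\}$ lies in $V_\Gamma\otimes\cH^n$.
Since the spaces $\cH_\Gamma$ together fill $L^2(\mu)$,
\begin{equation}\label{eq:fill}
 \cH_\Gamma=V_\Gamma\otimes\cH^n,\qquad\bigoplus_\Gamma V_\Gamma=\cH_n.
\end{equation}

\begin{lem}\label{lem:classes}
Let $\Lambda$ be a spectrum containing $0$, and let $n\geq1$. Then $\Lambda$ meets only
finitely many classes modulo $q^n\Z$. Moreover, there is $n'\geq n$ such that
$e_{\lambda,n'}\perp e_{\lambda',n'}$ whenever $\lambda,\lambda'\in\Lambda$ and
$\lambda-\lambda'\notin q^n\Z$.
\end{lem}
\begin{proof}
Let $\mathcal X$ be a finite set of representatives modulo $\Z$ for the real zeros of
$m_D$. By \eqref{eq:prod}, each nonzero difference of $\Lambda$ has the form $q^j(x+k)$
with $j\geq1$, $x\in\mathcal X$ and $k\in\Z$. Call $j$ a \emph{level} of the difference.
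The two frequencies are then orthogonal in $\cH_r$ for all $r\geq j$. Let $M$ be a
common denominator of the rational zeros, and write $M=M_1M_2$ with $M_1\mid q^c$ and
$\gcd(M_2,q)=1$.

\step{Step 1: finitely many classes.}
This step follows \cite[Lemma 3.1]{Lu26b}. Each nonzero $\lambda\in\Lambda$ is congruent
modulo $\Z$ to some $q^jx$. The rational $x$ give finitely many classes. Fix an
irrational $x$, and suppose that two exponents $j>j'$ occur with it. The
corresponding frequencies have a difference $q^i(x'+k)$, so
\[
 x'-(q^{j-j'}-1)q^{j'-i}x\in\Q.
\]
For each $x'\in\mathcal X$, at most one rational $\rho$ satisfies $x'-\rho x\in\Q$. At
most one of the numbers $\rho q^h$, $h\in\Z$, is an integer coprime to $q$. Since
$q^{j-j'}-1$ is such a number, $j-j'$ takes finitely many values. Thus $\Lambda$ meets
finitely many classes modulo $\Z$, and hence modulo $q^n\Z$.

\step{Step 2: a coarser partition.}
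Since $0\in D$ and $\gcd D=1$, there is $\kappa<1$ with $|m_D|\leq\kappa$ on
$M_2^{-1}\Z\setminus\Z$. Choose $N\geq n$ with $M_2\kappa^N<1$, and partition $\Lambda$ into
its classes $\Gamma$ modulo $q^NM_2^{-1}\Z$.

A rational difference of level at least $N+c$ belongs to $q^NM_2^{-1}\Z$. The
irrational differences fall into finitely many classes modulo $\Q$. For each such
class and each $x$, at most one $j$ places $q^jx$ in the class. So differences between
distinct sets $\Gamma$ have bounded levels. By \eqref{eq:fill}, there is $n'\geq N$ such
that $\cH_\Gamma=V_\Gamma\otimes\cH^{n'}$ for all $\Gamma$, with mutually orthogonal
spaces $V_\Gamma\subset\cH_{n'}$.

\step{Step 3: refining the partition.}
Split one set $\Gamma$ into its classes $\Gamma_\theta$ modulo $q^N\Z$. There are at most
$M_2$ of them. Let $v_\theta$ be the common value of $e_{\lambda,N}$ on $\Gamma_\theta$. For
$\theta\ne\theta'$, some $z\in M_2^{-1}\Z\setminus\Z$ satisfies
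\[
 |\langle v_\theta,v_{\theta'}\rangle|=\prod_{j=0}^{N-1}|m_D(q^jz)|\leq\kappa^N<1/M_2.
\]
Hence the $v_\theta$ are linearly independent. We have
$\cH_{\Gamma_\theta}=v_\theta\otimes\mathcal K_\theta$ for closed subspaces
$\mathcal K_\theta\subset\cH^N$, and $\cH_\Gamma=\sum_\theta v_\theta\otimes\mathcal K_\theta$.

A bounded operator acting only on the factor $\cH^{n'}$ preserves $\cH_\Gamma$. By the
independence of the $v_\theta$, it preserves each $\cH_{\Gamma_\theta}$. Take
$\lambda\in\Gamma_\theta$ and $\lambda'\in\Gamma_{\theta'}$ with $\theta\ne\theta'$, and apply
such an operator sending $e_\lambda^{n'}$ to $e_{\lambda'}^{n'}$. We obtain
$e_{\lambda,n'}\otimes e_{\lambda'}^{n'}\in\cH_{\Gamma_\theta}$. This vector is orthogonal to
$e_{\lambda'}$, so $e_{\lambda,n'}\perp e_{\lambda',n'}$. Together with Step 2, this proves
the assertion for differences outside $q^N\Z$, and therefore outside $q^n\Z$.
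\end{proof}

\begin{prop}\label{prop:model}
Let $\Lambda$ be a spectrum containing $0$. For some $n\geq1$, the image $B$ of
$q^{-n}\Lambda$ in $\R/\Z$ carries weights that make $(D_n,B,\nu)$ a weighted pair
modulo $K=q^{1-n}\Z/\Z$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:classes}, choose $n$ so that frequencies incongruent modulo $q\Z$ are
orthogonal in $\cH_n$. This is \eqref{eq:F2}.

Apply the lemma again, now to the classes modulo $q^n\Z$, which are indexed by $B$.
By \eqref{eq:fill}, we get an orthogonal decomposition $\cH_{n'}=\bigoplus_bV_b$ with
$V_b\ne\{0\}$. Write $\cH_{n'}=\cH_n\otimes\cH'$, where $\dim\cH'=m^{n'-n}$. Then
$V_b=e_{\lambda,n}\otimes V_b'$ for any $\lambda$ in the class $b$. The projection onto
$e_{\lambda,n}$ has entries $m^{-n}e(b(a-a'))$. Sum the projections onto the $V_b$ and
take the partial trace over $\cH'$. This gives
\[
 \sum_b(\dim V_b)\,m^{-n}e\bigl(b(a-a')\bigr)=m^{n'-n}\delta_{a,a'},
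\]
which is \eqref{eq:F1} with $\nu_b=m^{-n'}\dim V_b$.
\end{proof}

The next argument follows the route of Galois conjugation and Kronecker's theorem
used for finite spectra in \cite{FS26}. It works here because the weights are
positive rational numbers, and so are fixed by conjugation.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Let $0\in\Lambda$, and take the weighted pair of Proposition \ref{prop:model}. If $x$ is a
zero of $m_D$, then $e(x)$ is an algebraic unit. Every nonzero $\lambda\in\Lambda$ equals
$q^jx$ for such an $x$. Hence each $e(b)$, $b\in B$, is an algebraic integer.

Suppose that one of them is not a root of unity. By Kronecker's theorem, there is an
automorphism $\sigma$ of $\overline\Q$ such that the numbers $w_b=\sigma(e(b))$ do not
all have modulus at most $1$. Put $B_+=\{b:|w_b|>1\}$ and $B_-=B\setminus B_+$, which
contains $0$. Define
\[
 f_\pm(k)=\sum_{b\in B_\pm}\nu_bw_b^k,\qquad
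 N_k=\#\{(a,a')\in D_n^2:a-a'=k\}.
\]
If $b\in B_+$ and $b'\in B_-$, then $b-b'$ has infinite order, so $b-b'\notin K$.
Applying $\sigma$ to \eqref{eq:F2}, we obtain
\[
 \sum_kN_kf_+(k)f_-(-k)
 =\sum_{b\in B_+,\,b'\in B_-}\nu_b\nu_{b'}
   \sum_{a}\Bigl(\frac{w_b}{w_{b'}}\Bigr)^{a}\sum_{a'}\Bigl(\frac{w_{b'}}{w_b}\Bigr)^{a'}=0.
\]
Applying $\sigma$ to \eqref{eq:F1} gives $f_+(k)=-f_-(k)$ whenever $k\ne0$ and $N_k\ne0$.
So each term with $k>0$ equals the term with index $-k$, and
\begin{equation}\label{eq:herglotz}
 0=\sum_{b\in B_+,\,b'\in B_-}\nu_b\nu_{b'}F(w_{b'}/w_b),
 \qquad F(w)=N_0+2\sum_{k>0}N_kw^k.
\end{equation}
On the unit circle, $\operatorname{Re}F(w)=|\sum_{a\in D_n}w^a|^2\geq0$. Also $F(0)>0$.
Hence $\operatorname{Re}F>0$ in the open disc, which contradicts \eqref{eq:herglotz}
because $|w_{b'}/w_b|<1$.

Thus $\Lambda\subset\Q$. Each nonzero element is $q^j$ times a rational zero of $m_D$, so
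$\Lambda\subset M^{-1}\Z$, where $M$ is a common denominator of these zeros.

Finally, $\cE(\Lambda)$ does not change when $\Lambda$ is translated. If $0\in\Lambda$ and
$0\ne T/M\in\Lambda$, then every $t\in\cE(\Lambda)$ satisfies $tT\in\Z$.
\end{proof}

\section{Arithmetic restrictions on spectra}\label{sect4}
Each $b\in\Q/\Z$ is uniquely a sum $\sum_\ell b_\ell$, where $b_\ell$ has order a power
of the prime $\ell$. We write $v_p$ for the $p$-adic valuation.

The following lemma plays the role that Tijdeman's dilation theorem \cite{Tij95} plays
for tilings. For spectral sets in special cyclic groups, compare
\cite{So26,TZ26,SW26,FK26}. We need a version with weights and partial orthogonality.

\begin{lem}\label{lem:remove}
Let $(A,B,\nu)$ be a weighted pair modulo $K$, with $B\subset N^{-1}\Z/\Z$. The
components $b_\ell$ at the odd primes $\ell\nmid m$ can be replaced by elements of $K$
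so that the result, with the same weights and the same remaining components, is a
weighted pair modulo $K$ in $N^{-1}\Z/\Z$.
\end{lem}
\begin{proof}
Fix an odd prime $\ell\nmid m$, and let $\ell^k$ be the largest order of a component
$b_\ell$. If some $b_\ell\notin K$, then $\ell^k\nmid\#K$. It suffices to lower $k$ in this
situation without changing any other component.

\step{Step 1: a family of projections.}
Define $y(b)\in\{0,\ldots,\ell-1\}$ by $b_\ell-y(b)\ell^{-k}\in\ell^{1-k}\Z/\Z$. Let $u_b$ be
the column vector $(e(ab))_{a\in A}$, and put
\[
 P_y=\sum_{y(b)=y}\nu_bu_bu_b^*,\qquad
 X=\operatorname{diag}\bigl(e(a\ell^{-k})\bigr)_{a\in A}.
\]
Indices $y$ are read modulo $\ell$. If $y(b)\ne y(b')$, then $b-b'\notin K$, so
$u_b\perp u_{b'}$. By \eqref{eq:F1}, the $P_y$ sum to the identity. They are therefore
mutually orthogonal projections, and the range of $P_y$ is spanned by the $u_b$ with
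$y(b)=y$.

\step{Step 2: an idempotent.}
If $y(b')\notin\{y(b),y(b)+1\}$, then $b-b'+\ell^{-k}$ has the same order as $b-b'$.
Lemma \ref{lem:galois} gives $Xu_b\perp u_{b'}$. Hence
\[
 X=X_0+X_1,\qquad X_0=\sum_yP_yXP_y,\qquad X_1=\sum_yP_{y+1}XP_y.
\]
Since $\ell\geq3$, the index shifts $-1,0,1$ are distinct modulo $\ell$. Comparing them
in $XX^*=X^*X=I$, we find
\[
 X_0X_1^*=0,\qquad X_0^*X_0+X_1^*X_1=I.
\]
So $\Pi=X_1^*X_1$ satisfies $(I-\Pi)\Pi=X_0^*X_0X_1^*X_1=0$.

\step{Step 3: reduction modulo $\ell$.}
All these matrices have entries in the Dedekind domain $\Z[1/m,e(1/N)]$. As
$\ell\nmid m$, this ring has a prime ideal $\mathfrak l$ containing $\ell$. Roots of unity
of $\ell$-power order are congruent to $1$ modulo $\mathfrak l$. Thus $X\equiv I$, and
$X_1\equiv\sum_yP_{y+1}P_y=0$. The entries of $\Pi=\Pi^j$ therefore lie in
$\mathfrak l^j$ for every $j$. Hence $\Pi=0$, and $X$ commutes with every $P_y$.

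\step{Step 4: deleting a digit.}
Replace $b$ by $b-y(b)\ell^{-k}$, so that $u_b$ becomes $X^{-y(b)}u_b$. The matrix $P_y$
becomes $X^{-y}P_yX^y=P_y$, so \eqref{eq:F1} persists. Vectors with different values
of $y$ remain orthogonal, and differences of elements with the same value are
unchanged. Thus \eqref{eq:F2} persists as well, and $k$ has decreased.
\end{proof}

\begin{re}\label{re:odd}
Apply the lemma to $(D,q^{-1}L)$ with $K=\{0\}$. By \eqref{eq:F1}, the new family has
the form $q^{-1}L'$ for a Hadamard triple $(q,D,L')$. Its denominators involve only
$2$ and the primes dividing $m$. By Lemma \ref{lem:galois}, every odd element of $\cU$
is a Hadamard multiplier for $L'$. So, for every Hadamard triple with $m<q$, Theorem A
makes each quotient of two odd elements of $\cU$ a spectral eigenvalue.
\end{re}

\begin{lem}\label{lem:witness}
Let $(A,B,\nu)$ be a weighted pair modulo $K$ with $B\subset\Q/\Z$. Let $u$ be a nonzero
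element of $A-A$ with $uK=\{0\}$. Then $ub_p\ne0$ for some $b\in B$ and some prime
$p\mid m$.
\end{lem}
\begin{proof}
Suppose not. After applying Lemma \ref{lem:remove}, we also have $ub_\ell=0$ for all odd
$\ell\nmid m$. By \eqref{eq:F1},
\[
 \sum_b\nu_be(ub)=0,\qquad\sum_b\nu_b=1.
\]
If $m$ is even, every $e(ub)$ equals $1$, which is a contradiction. If $m$ is odd, every
$e(ub)$ has order a power of $2$. The two sums are then congruent modulo a prime
ideal above $2$, which is again a contradiction.
\end{proof}

We can now describe the digit sets in Theorem \ref{thm1.1}. For prime-power moduli,
the tree structure in case (a) goes back to {\L}aba \cite{La02}.

\begin{lem}\label{lem:digits}
Assume \textup{(a)} or \textup{(b)}. Then:
\begin{enumerate}[(i)]
\item $W\mid q$, and for each prime $p\mid m$ we have $p\mid W$ and two distinct digits
are congruent modulo $W/p$;
\item there are a set $\mathcal O$ of divisors of $W$ greater than $1$ and an $m$-element
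set $L_0\subset\Z$ containing $0$ such that every nonzero difference of $q^{-1}L_0$ has
order in $\mathcal O$, while $m_D(1/w)=0$ and $q/w\in L_0$ for all $w\in\mathcal O$.
\end{enumerate}
In particular, $(q,D,tL_0)$ is a Hadamard triple for every $t\in\cU$.
\end{lem}
\begin{proof}
The last assertion follows from (ii) and Lemma \ref{lem:galois}.

\step{Case 1: $W\mid m$.}
The nonzero elements of $q^{-1}L$ are zeros of $m_D$. Their components at the primes
dividing $m$ therefore have orders dividing $\gcd(W,q)$. By Lemma \ref{lem:witness},
the $m$ digits are distinct modulo $\gcd(W,q)$. This forces $W=m$ and $m\mid q$, and $D$
is a complete residue system modulo $m$. Take $L_0=(q/m)\{0,\ldots,m-1\}$, and let
$\mathcal O$ consist of all divisors of $m$ greater than $1$.

\step{Case 2: $m$ is a power of the prime $p$.}
Put $h=v_p(q)$. Lemma \ref{lem:remove} gives a spectrum $B\subset q^{-1}\Z/\Z$ of
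$\delta_D$ whose elements have components only at $p$ and at $2$. Fix $0\leq i\leq h$.
Partition $D$ into its nonempty classes $\alpha$ modulo $p^i$. Partition $B$ into
nonempty sets $\beta$ according to $b_p$ modulo $p^{-i}\Z$. Let $P_\alpha$ be the
coordinate projection onto $\alpha$, and let
\[
 R_\beta=\Bigl(\frac1m\sum_{b\in\beta}e\bigl(b(d-d')\bigr)\Bigr)_{d,d'\in D}
\]
be the projection onto the span of the characters in $\beta$.

If $b,b'$ belong to different sets $\beta$, then $b-b'+cp^{-i}$ has the same order as
$b-b'$ for every $c\in\Z$. By Lemma \ref{lem:galois}, multiplication by $e(cdp^{-i})$
commutes with each $R_\beta$. Hence so does $P_\alpha$. Thus $P_\alpha R_\beta$ is a
projection, and its trace is $\#\alpha\,\#\beta/m>0$.

For $d,d'\in\alpha$, the number $e(b_p(d-d'))$ is independent of $b\in\beta$. If $p=2$,
this shows that $P_\alpha R_\beta$ has rank at most one. If $p$ is odd, it shows that the
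reduction of $P_\alpha R_\beta$ modulo a prime ideal above $2$ has rank at most one. An
idempotent matrix over a local ring has the same rank as its reduction. In both
cases, therefore,
\[
 \#\alpha\,\#\beta=m.
\]

So all nonempty classes of $D$ modulo $p^i$ have the same size $c_i$, which is a power
of $p$. We have $c_0=m$. We also have $c_h=1$, because $\beta=B$ when $i=h$. Each ratio
$c_{i-1}/c_i$ counts subclasses, so it is $1$ or $p$. Put
\[
 I=\{1\leq i\leq h:c_{i-1}=pc_i\},\qquad i^*=\max I.
\]
Then $p^{\#I}=m$, and $m_D(p^{-i})=0$ for $i\in I$. Take
\[
 L_0=\sum_{i\in I}\frac q{p^i}\{0,\ldots,p-1\},\qquad\mathcal O=\{p^i:i\in I\}.
\]

The digits are distinct modulo $p^{i^*}$, but not modulo $p^{i^*-1}$. It remains to show
that $W=p^{i^*}$. If a rational zero $x$ had order divisible by $p^{i^*+1}$, then every
$x+cp^{-i^*}$ would be a zero. Fourier inversion in $c$ would give $e(dx)=0$ for each
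digit $d$, which is absurd.
\end{proof}

\begin{prop}\label{prop:val}
Assume \textup{(a)} or \textup{(b)}. If $\Lambda$ is a spectrum containing $0$, then
\[
 \min_{\lambda\in\Lambda}v_p(\lambda)=v_p(q)-k_p\qquad\text{for every prime }p\mid m.
\]
Consequently, every spectral eigenvalue is a quotient of two elements of $\cU$.
\end{prop}
\begin{proof}
By Theorem \ref{thm1.2}, each nonzero $\lambda\in\Lambda$ is $q^j$ times a rational zero
of $m_D$, with $j\geq1$. Hence $v_p(\lambda)\geq v_p(q)-k_p$ for all $p\mid m$.

Suppose that, for one prime $p\mid m$, this inequality is strict for every $\lambda$.
By Lemma \ref{lem:digits}, choose distinct digits $d\equiv d'\pmod{W/p}$. Then no prime
factor of $m$ divides the denominator of $(d-d')\lambda/q$ for any $\lambda\in\Lambda$. In
the weighted pair of Proposition \ref{prop:model}, the element $u=q^{n-1}(d-d')$ of
$D_n-D_n$ annihilates $K$. For $b=q^{-n}\lambda$ we have $ub=(d-d')\lambda/q$. This
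contradicts Lemma \ref{lem:witness}.

If $t\in\cE(\Lambda)$, then $t$ is a nonzero rational number by Theorem \ref{thm1.2}.
Applying the formula to $\Lambda$ and to $t\Lambda$ gives $v_p(t)=0$ for all $p\mid m$.
\end{proof}

\section{Prescribed eigenvalue sets}\label{sect5}
Conditions (a) and (b) are not used in this section until the final proof. The first
lemma distinguishes one multiplier from finitely many others. Its second step uses
the Hellinger affinity, as in Kakutani's theorem on product measures \cite{Kak48}.

\begin{lem}\label{lem:sep}
Let $t\in\cT$, let $R\subset\cT\setminus\{t,-t\}$ be finite, and let $0<\epsilon<1$. There
is a nonzero integer $k$ such that
\[
 \phi_t(k)>0,\qquad\phi_{t'}(k)\leq\epsilon\,\phi_t(k)\quad(t'\in R).
\]
\end{lem}
\begin{proof}
Since $m<q$, the support of $\mu$ is Lebesgue null. The image of $\mu$ under
$x\mapsto tx\bmod1$ is thus not Lebesgue measure, so $\phi_t(k_0)>0$ for some integer
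$k_0\ne0$. This settles the case $R=\varnothing$.

\step{Step 1: $\phi_t$ and $\phi_{t'}$ differ at some integer.}
Suppose that they agree on $\Z$, and put $x_n=q^{-n}k_0$. Evaluating at $k_0+q^nj$ and
using \eqref{eq:mult}, we get
\[
 |\widehat{\mu_n}(tk_0)|^2\phi_t(x_n+j)=|\widehat{\mu_n}(t'k_0)|^2\phi_{t'}(x_n+j)
 \qquad(j\in\Z).
\]
Sum over $j\in\Lambda_*$. By \eqref{eq:star}, the two leading factors are equal, and
they are nonzero because $\phi_t(k_0)>0$. Taking $j=0$ gives
$\phi_t(x_n)=\phi_{t'}(x_n)$ for all $n$. Since
\[
 \phi_t(x)=1-4\pi^2t^2\operatorname{Var}(\mu)\,x^2+O(x^4),
\]
it follows that $t'=\pm t$, which is excluded.

\step{Step 2: amplification.}
For $t'\in R$, choose an integer $k_{t'}$ at which $\phi_t$ and $\phi_{t'}$ differ, and put
$Y_{t'}=k_{t'}+\Lambda_*$. By \eqref{eq:star}, every $\phi_\tau$ with $\tau\in\cT$ is a
probability vector on each of these sets. The Cauchy--Schwarz inequality gives
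$\sum_{k\in Y}\sqrt{\phi_t(k)\phi_{t'}(k)}\leq1$ for each such set $Y$. For $Y=Y_{t'}$, the
sum is a number $h_{t'}<1$.

Choose $N$ with $\sum_{t'\in R}h_{t'}^N<\sqrt\epsilon$. On $\prod_{t'\in R}Y_{t'}^N$, let
$\Phi_\tau$ be the product probability formed from $\phi_\tau$. Then
\[
 \sum_{w:\,\Phi_t(w)>0}\Phi_t(w)\sum_{t'\in R}\sqrt{\frac{\Phi_{t'}(w)}{\Phi_t(w)}}
 \leq\sum_{t'\in R}h_{t'}^N<\sqrt\epsilon.
\]
So some $w=(w_1,\ldots,w_J)$ satisfies $\Phi_{t'}(w)<\epsilon\,\Phi_t(w)$ for all $t'\in R$.
Put
\[
 k=w_1+q^{r_1}\bigl(w_2+q^{r_2}(w_3+\cdots)\bigr),
\]
choosing $r_{J-1},\ldots,r_1$ large in this order. By \eqref{eq:mult}, $\phi_\tau(k)$ can be
made arbitrarily close to $\Phi_\tau(w)$ for all $\tau\in R\cup\{t\}$. The strict
inequalities therefore hold for $k$, and they imply $k\ne0$.
\end{proof}

Call a set $B\subset\Z$ of $m^n$ elements an \emph{$n$-basis} if $tB$ is a spectrum of
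$\mu_n$ for every $t\in\cT$. Then $tB$ is orthogonal for $\mu$, and
\begin{equation}\label{eq:basis}
 \sum_{b\in B}|\widehat{\mu_n}(t(\xi+b))|^2=1\qquad(t\in\cT,\ \xi\in\R).
\end{equation}
By periodicity, adding multiples of $q^n$ to the elements of an $n$-basis gives another
$n$-basis. By \eqref{eq:prod}, if $B$ is an $n$-basis, then $B+q^nL$ is an $(n+1)$-basis
containing $B$.

The next construction uses nested bases with lacunary corrections, as in
\cite[Section 3]{Lu26a}. Here the corrections come from Lemma \ref{lem:sep}, and we
estimate the captured mass from above as well as from below.

\begin{prop}\label{prop:lac}
Let $\varnothing\ne S=-S\subset\cT$. There is a set $\Gamma\subset\Z$ containing $0$, with
$M_\Gamma(h)=O(\log h)$, such that for $t\in\cT$ the set $t\Gamma$ is orthogonal, and is a
spectrum if and only if $t\in S$.
\end{prop}
\begin{proof}
We first choose the corrections, then build $\Gamma$, and finally test completeness.

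\step{Step 1: the corrections.}
Let $(t_i)$ be a sequence in $S$ in which each element occurs infinitely often. Apply
Lemma \ref{lem:sep} with $t=t_i$, $R=\{t'\in\cT\setminus S:|t'|\leq i\}$ and
$\epsilon=2^{-i}$. If $k$ is the resulting integer, list the pair $(t_i,k)$ exactly
$\lceil1/\phi_{t_i}(k)\rceil$ times. The sum of $\phi_{t_i}(k)$ over this block is at least
$1$. The sum of $\phi_{t'}(k)$ over it is at most $2^{1-i}$ for $t'\in R$. Concatenating
the blocks gives pairs $(a_j,k_j)$, $j\geq1$, with $k_j\ne0$, $\phi_{a_j}(k_j)>0$ and
\begin{equation}\label{eq:series}
 \sum_{j:\,a_j=t}\phi_t(k_j)=\infty\quad(t\in S),\qquad
 \sum_j\phi_t(k_j)<\infty\quad(t\in\cT\setminus S).
\end{equation}

\step{Step 2: the nested bases.}
Start with $n_0=0$ and $\Gamma_0=\{0\}$. Suppose that the $n_{j-1}$-basis $\Gamma_{j-1}$ has
been defined. Choose $n=n_j>n_{j-1}$ so large that $q^{-n}\leq\delta_{a_j}$ and
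\begin{equation}\label{eq:close}
 \sum_{\lambda\in\Gamma_{j-1}}\bigl(|\widehat{\mu_n}(a_j(\xi+\lambda))|^2-\phi_{a_j}(\xi+\lambda)\bigr)
 \leq\frac1j\qquad(|\xi|\leq1).
\end{equation}
Extend $\Gamma_{j-1}$ to an $n$-basis $B$. For $b\in B\setminus\Gamma_{j-1}$, write
$x_b=q^{-n}(\xi+b)$. Lemma \ref{lem:tail} gives $\eta_b\in\Z$ such that
$\phi_{a_j}(x_b+\eta_b)\geq\epsilon_{a_j}$ for all $|\xi|\leq1$. Replace $b$ by
\[
 b^*=b+q^n(\eta_b+q^{r_b}k_j).
\]
By \eqref{eq:mult}, every sufficiently large $r_b$ gives, for all $|\xi|\leq1$,
\begin{align}
 \phi_{a_j}(x_b+\eta_b+q^{r_b}k_j)&\geq\tfrac12\epsilon_{a_j}\phi_{a_j}(k_j),\label{eq:lower}\\
 \phi_t(x_b+\eta_b+q^{r_b}k_j)&\leq\phi_t(k_j)+2^{-j}\qquad(t\in\cT,\ |t|\leq j).\label{eq:upper}
\end{align}
Choose the $r_b$ one at a time, so that each $|b^*|$ also exceeds twice the modulus of
every point chosen before. This is possible because $k_j\ne0$.

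Let $\Gamma_j$ consist of $\Gamma_{j-1}$ and the points $b^*$. It is an $n_j$-basis. Put
$\Gamma=\bigcup_j\Gamma_j$. Then $t\Gamma$ is orthogonal for all $t\in\cT$. If an interval of
radius $h$ contains two or more points of $\Gamma$, all of them have modulus less than
$4h$. Hence $M_\Gamma(h)=O(\log h)$.

\step{Step 3: the missing mass.}
For $t\in\cT$ and $|\xi|\leq1$, the numbers
\[
 \Delta_j=1-\sum_{\lambda\in\Gamma_j}\phi_t(\xi+\lambda)
\]
are nonnegative and nonincreasing. With the notation of stage $j$, put
$\omega_b=|\widehat{\mu_n}(t(\xi+b))|^2$. By \eqref{eq:prod},
\[
 \Delta_{j-1}-\Delta_j=\sum_{b\in B\setminus\Gamma_{j-1}}\omega_b\,\phi_t(x_b+\eta_b+q^{r_b}k_j).
\]
By \eqref{eq:basis} and $|\widehat\mu|\leq|\widehat{\mu_n}|$, the sum of these $\omega_b$ is at
most $\Delta_{j-1}$. If $t=a_j$, it is at least $\Delta_{j-1}-1/j$, by \eqref{eq:close}.

Let $t\in S$. Whenever $a_j=t$, inequality \eqref{eq:lower} gives
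\[
 \Delta_{j-1}-\Delta_j\geq\tfrac12\epsilon_t\phi_t(k_j)\,(\Delta_{j-1}-1/j).
\]
The left sides have a finite sum, so \eqref{eq:series} forces $\Delta_j\to0$. This holds
for all $|\xi|\leq1$, and $t\Gamma$ is a spectrum by Lemma \ref{lem:JP}.

Let $t\in\cT\setminus S$. For $j\geq|t|$, inequality \eqref{eq:upper} gives
\[
 \Delta_j\geq\bigl(1-\phi_t(k_j)-2^{-j}\bigr)\Delta_{j-1}.
\]
Choose $j_0\geq|t|$ with $\sum_{j>j_0}(\phi_t(k_j)+2^{-j})<1$. The finite set
$t\Gamma_{j_0}$ is not a spectrum, so $\Delta_{j_0}>0$ for some $|\xi|\leq1$. For this $\xi$
we have $\lim_j\Delta_j>0$, and $t\Gamma$ is not a spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Take a set $\Lambda_0$ from Theorem A with dimension $s$ and density $q^s\zeta$. For
$l\in L\setminus\{0\}$, let $\Lambda_l$ be the set $\Gamma$ of Proposition \ref{prop:lac}. Put
\[
 \Lambda=\bigcup_{l\in L}(l+q\Lambda_l).
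\]
Then $L\subset\Lambda\subset\Z$. For $t\in\cT$, formula \eqref{eq:prod} shows that $t\Lambda$ is
orthogonal and that
\[
 \sum_{\lambda\in\Lambda}\phi_t(\xi+\lambda)
 =\sum_{l\in L}\Bigl|m_D\Bigl(\frac{t(\xi+l)}q\Bigr)\Bigr|^2
   \sum_{\gamma\in\Lambda_l}\phi_t\Bigl(\frac{\xi+l}q+\gamma\Bigr).
\]
The coefficients $|m_D|^2$ sum to $1$, and each vanishes only on a discrete set. By
Lemma \ref{lem:JP}, $t\Lambda$ is a spectrum if and only if every $t\Lambda_l$ is one. This
happens exactly when $t\in S$.

Since $M_\Lambda(h)=M_{\Lambda_0}(h/q)+O(\log h)$, the set $\Lambda$ has dimension $s$ and
density $\zeta$. Different choices of $\Lambda_0$ give different sets $\Lambda$, so there
are continuum many.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We combine the restrictions of Section \ref{sect4} with Theorem \ref{thm1.3}.

\step{Step 1: necessity.}
Clearly $1\in\cE(\Lambda)$, and complex conjugation gives $\cE(\Lambda)=-\cE(\Lambda)$. By
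Proposition \ref{prop:val}, the numerator and denominator of each element belong to
$\cU$. By Theorem \ref{thm1.2}, the denominators have a least common multiple $T$. Then
$T\in\cU$ and $\cE(\Lambda)\subset T^{-1}\cU$.

\step{Step 2: a spectrum with $S\subset\cE(\Lambda)$.}
Let $S$ satisfy \eqref{eq:main}. Replace $L$ by the set $L_0$ of Lemma \ref{lem:digits}.
This leaves $\mu$ unchanged and gives $\cU\subset\cT$. Apply Theorem \ref{thm1.3} to the set
$TS$, with dimension $s$ and density $|T|^s\zeta$. For each resulting set $\Lambda'$, put
$\Lambda=T\Lambda'$. Then $\Lambda$ is a spectrum with dimension $s$ and density $\zeta$, and
$S\subset\cE(\Lambda)$.

\step{Step 3: there are no other eigenvalues.}
Let $t\in\cE(\Lambda)$. By Proposition \ref{prop:val}, $tT=u/v$ with coprime $u,v\in\cU$ and
$v>0$. We claim that $v=1$.

For $w\in\mathcal O$, the set $\Lambda'\supset L_0$ contains $0$ and $q/w$. Since
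$(u/v)\Lambda'$ is orthogonal, $m_D(u/(vwq^j))=0$ for some $j\geq0$. If $j\geq1$, take a
prime $p\mid w$. Since $W\mid q$, this zero would have denominator divisible by
$p^{k_p+1}$, contrary to the definition of $k_p$. So $j=0$. By Lemma \ref{lem:galois},
$m_D$ vanishes at every rational number of order $vw$, for each $w\in\mathcal O$.

For $l\in L_0\setminus\{0\}$, the number $1/v-l/q$ has such an order. The function
$d\mapsto e(d/v)$ on $D$ is therefore orthogonal to every nonconstant member of the
basis $\{e(dl/q):l\in L_0\}$. Hence it is constant. As $0\in D$ and $\gcd D=1$, we get
$v=1$.

Thus $tT\in\cU\subset\cT$, and $tT\Lambda'$ is a spectrum. Theorem \ref{thm1.3} gives
$tT\in TS$. Therefore $\cE(\Lambda)=S$ for each of the continuum many sets $\Lambda'$.
\end{proof}

\begin{re}\label{re:last}
Removing (a) and (b) would require new information about finite spectral sets. Suppose
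that a Hadamard triple had a prime $p$ dividing $m$ but not $q$. Then $p\in\cT$ by
Lemma \ref{lem:galois}, and $p$ would be a spectral eigenvalue, in violation of
\eqref{eq:main}. So Theorem \ref{thm1.1} for all triples would imply that every prime
factor of the size of a spectral subset of $\Z/q\Z$ divides $q$. We do not know whether
this is true. We have also not treated the product-form measures of \cite{YW26} that
do not arise from Hadamard triples.
\end{re}

\end{document}
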